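# Boundary correlation functions of SLE for all κ < 8: exact formula, null-vector equations and Virasoro representation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedrich and Werner determined the boundary correlation functions of $\mathrm{SLE}_{8/3}$ from conformal restriction and showed that they generate a degenerate highest-weight representation. We extend both results to every $\kappa\in(0,8)$. For any number of points and any order of visits, the boundary Green's function of $\mathrm{SLE}_\kappa$ is a fusion limit of a pure partition function. It satisfies the third-order equations and the boundary conditions conjectured by Jokela, Järvinen and Kytölä. These equations replace the Ward identity and make the Friedrich–Werner space a Virasoro module of central charge $c(\kappa)$.

## 1. Introduction

Fix $\kappa\in(0,8)$ and put
$$b=\frac8\kappa,\qquad s=b-1,\qquad h=\frac{6-\kappa}{2\kappa},\qquad c=13-3b-\frac{12}b=\frac{(3\kappa-8)(6-\kappa)}{2\kappa}.$$
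Note that $s=2h+2/\kappa$. Let $x,y_1,\dots,y_n$ be distinct reals. For chordal $\mathrm{SLE}_\kappa$ in $\mathbb H$ from $x$ to $\infty$, let $\tau_j$ be the first time it comes within distance $r_j$ of $y_j$. The ordered and unordered boundary correlation functions are
$$G_n(x;y)=\hat c^{-n}\lim_{r_1,\dots,r_n\to0}\frac{\mathbf P[\tau_1<\dots<\tau_n<\infty]}{r_1^s\cdots r_n^s},\qquad B_n(y)=\sum_{\sigma\in S_n}G_n(0;y_{\sigma(1)},\dots,y_{\sigma(n)}).$$
Here $\hat c$ is chosen so that $G_1=|y_1-x|^{-s}$, and $G_0=B_0=1$. For $m\ge1$ let
$$\mathcal L_{-m}=\sum_j\big(-y_j^{1-m}\partial_{y_j}+s(m-1)y_j^{-m}\big).$$
Let $V$ be the complex span of $B=(B_0,B_1,\dots)$ and all sequences $\mathcal L_{-m_1}\cdots\mathcal L_{-m_r}B$. These are the objects of Friedrich and Werner [FW1], with the now customary half-discs in place of their vertical slits.

### Previous results

For $\kappa=8/3$, [FW1] proves a Ward identity that determines all $B_n$. It also shows that $V$ is a highest-weight module with $(c,h)=(0,5/8)$, degenerate at level two. The sequel [FW2] treats $\kappa<8/3$, but for the hull obtained by adding Brownian bubbles to the curve. Virasoro actions on other spaces attached to SLE are constructed in [BB, D, BJ].

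For the functions $G_n$ at general $\kappa$, the following was known.

- Exact formulas were proved for $n=1$, and for $n=2$ with both points on the same side [SZ, L].
- Fakhry and Zhan [FZ] proved existence, continuity and up-to-constant bounds for all $n$, without exact formulas. They also suggested a link with multiple SLE; see also [SY].
- Jokela, Järvinen and Kytölä [JJK] conjectured third-order equations, boundary conditions and Coulomb gas formulas for all $G_n$. For irrational $\kappa$, Kytölä and Peltola [KP] constructed the candidate solutions. For $\kappa=2$, the equations were proved in [KKP] for scaling limits of the visit probabilities of loop-erased random walk.
- Fusion of SLE partition functions produces solutions of third-order equations [D, FLPW]. Cai [C] obtained such an equation for four-point functions of CLE by fusing the two endpoints of the curve. Zhan [Z2] discusses the relation between degenerate partition functions and boundary Green's functions heuristically.

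To my knowledge, the conjecture of [JJK] has remained open.

### New results

A *configuration* is a real tuple $\xi=(x;u_1,v_1;\dots;u_n,v_n)$ with the following property. Let $I_{j-1}$ be the convex hull of $x$ and the points $u_i,v_i$ with $i<j$. Then $u_j\notin I_{j-1}$, and $u_j$ lies between $I_{j-1}$ and $v_j$, where $v_j=u_j$ is allowed. Put
$$d_j=\operatorname{dist}(u_j,I_{j-1}),\qquad \varepsilon_j=|v_j-u_j|,\qquad \|\xi\|=\max_j\varepsilon_j/d_j.$$
Call $\xi$ *split* if all $\varepsilon_j>0$. Call it *fused* if all $\varepsilon_j=0$, and then write $y_j=u_j=v_j$. The function $G_n(x;y)$ vanishes unless $(x;y)$ is a fused configuration; see (F2) below.

For split $\xi$, the links
$$\{x,u_1\},\ \{v_1,u_2\},\ \dots,\ \{v_{n-1},u_n\},\ \{v_n,\infty\}$$
do not cross. Let $Z_n(\xi)$ be the multiple $\mathrm{SLE}_\kappa$ pure partition function of this link pattern. The last point $z$ is sent to infinity after multiplication by $|z|^{2h}$, so $Z_0=1$. Define
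$$R_n(\xi)=F(1)^n\,Z_n(\xi)\prod_{j=1}^n\varepsilon_j^{-2/\kappa},\qquad F(q)={}_2F_1\big(\tfrac4\kappa,1-\tfrac4\kappa;\tfrac8\kappa;q\big).$$

Write $y_0=x$, $\partial_i=\partial_{y_i}$, $\Delta_0=h$ and $\Delta_i=s$ for $i\geq1$. Set
$$\mathcal T_j=\sum_{i\ne j}\Big(\frac{\partial_i}{y_j-y_i}+\frac{\Delta_i}{(y_j-y_i)^2}\Big),\qquad \mathcal T_j'=[\partial_j,\mathcal T_j].$$

**Theorem 1.** Let $\kappa\in(0,8)$ and $n\ge1$.

**(a) Exact formula.** If split configurations $\xi_m$ converge to a fused configuration $(x;y)$, then $R_n(\xi_m)\to G_n(x;y)$.

**(b) Equations.** The function $G_n$ is real-analytic, and
$$\big(\partial_0^2-\tfrac b2\mathcal T_0\big)G_n=0,\qquad \big(\partial_j^3-2b\,\mathcal T_j\partial_j+bs\,\mathcal T_j'\big)G_n=0\quad(1\le j\le n).\tag{1}$$

**(c) Boundary conditions.** Let fused configurations converge to a tuple in which exactly two points $y_j,y_k$ coincide, where $0\le j<k\le n$. Then
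$$|y_k-y_j|^sG_n\longrightarrow\begin{cases}G_{n-1}&\text{if }(j,k)=(0,1),\\[2pt] \dfrac{\Gamma(4/\kappa)\,\Gamma(16/\kappa-1)}{\Gamma(8/\kappa)\,\Gamma(12/\kappa-1)}\,G_{n-1}&\text{if }k=j+1\ge2,\\[8pt] 0&\text{if }k>j+1,\end{cases}$$
where $G_{n-1}$ is evaluated at the limit with $y_k$ omitted.

Parts (b) and (c) are the equations and boundary conditions conjectured in [JJK, §2]; only the second-order equation is classical. For irrational $\kappa$, the $Z_n$ are explicit Coulomb gas integrals, and their fusion limits are, up to normalisation, the amplitudes proposed in [JJK] (see [KP, §5] and [P]). So (a) proves the conjectured formula. At rational $\kappa$, $Z_n$ is obtained from these integrals by continuity in $\kappa$ [FLPW].

**Theorem 2.** For every $\kappa\in(0,8)$, the space $V$ carries a unique Virasoro representation $(l_k)_{k\in\mathbb Z}$ of central charge $c$ such that
$$l_0B=hB,\qquad l_mB=0,\qquad l_{-m}=\mathcal L_{-m}\qquad(m\ge1).$$
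It is degenerate at level two: $(\frac\kappa2l_{-1}^2-2l_{-2})B=0$. For all $w\in V$ and $n\ge0$, in the variables $(y_1,\dots,y_n,y)$,
$$\big(\partial_y^3-2b\,\mathcal K\partial_y+bs\,\mathcal K'\big)w_{n+1}=b\sum_{k\ge-1}y^{-k-3}\big(2y\partial_y+s(k+2)\big)(l_kw)_{n+1},\tag{2}$$
where $\mathcal K=\sum_{i=1}^n\big((y-y_i)^{-1}\partial_i+s(y-y_i)^{-2}\big)$ and $\mathcal K'=[\partial_y,\mathcal K]$.

If $\kappa$ is irrational or $8/\kappa$ is an integer, then $V$ is irreducible. In that case the level-two relation generates all linear relations among the vectors $\mathcal L_{-m_1}\cdots\mathcal L_{-m_r}B$.

Like the Ward identity of [FW1], identity (2) recovers the positive modes from the dependence on one extra point. For the remaining rational $\kappa$ we do not determine the isomorphism type of $V$. It can be reducible: at $\kappa=6$ we have $h=0$ but $l_{-1}B\ne0$.

The main difficulty in (a) is uniform integrability. Both $R_n$ and $G_n$ are expectations of a weight over a first curve. Biasing by this weight gives the multiple SLE law. Under that law, the first curve is conditionally an ordinary SLE in a random domain. An estimate valid in all domains therefore controls the weight.

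Constants $C$ depend only on $\kappa$ and $n$.

## 2. Results used

Let $\eta$ be a compact curve in $\overline{\mathbb H}$ starting on $\mathbb R$. Let $g$ map the unbounded component of $\mathbb H\setminus\eta$ conformally onto $\mathbb H$, with $g(z)=z+o(1)$ at infinity. Call a real point *free* if it lies outside the convex hull of $\eta\cap\mathbb R$.

The map $g$ extends by reflection across the free points. On them it is increasing, with $0<g'\le1$. If $\eta$ lies in a disc of radius $r$ centred on $\mathbb R$, then $|g(z)-z|\le3r$. We write $g_t$ and $W_t$ for Loewner maps and driving functions.

**(F1) One-point estimate** (see [FZ, §3]). Put $\beta=1-\kappa/8$. For $\mathrm{SLE}_\kappa$ $\gamma$ from $0$ to $\infty$ and $z\in\overline{\mathbb H}\setminus\{0\}$,
$$\mathbf P[\operatorname{dist}(z,\gamma)\le r]\le C(r/|z|)^\beta .$$

**(F2) Recursion for $G_n$** [FZ, §§2, 4]. Let $\mathbf Q_{x,y_1,y_1}$ be the law of $\mathrm{SLE}_\kappa(\kappa-8)$ from $x$ with force point $y_1$. This curve ends at $y_1$ at a finite time $T$, and we set $g(y_1)=W_T$. Then $G_n=G_1\,\mathbf Q_{x,y_1,y_1}[N]$, where
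$$N=\mathbf 1\{y_2,\dots,y_n\text{ free}\}\;G_{n-1}\big(g(y_1);g(y_2),\dots,g(y_n)\big)\prod_{j\ge2}g'(y_j)^s.\tag{3}$$

**(F3) Multiple SLE** ([PW, W] for $\kappa\le6$; [Z1, AHSY, FLPW] for $\kappa<8$). Pure partition functions are smooth, positive and Möbius covariant with weight $h$ at each point. At each finite marked point $w$,
$$\partial_w^2Z_n=\frac b2\sum_{z\ne w}\Big(\frac{\partial_z}{w-z}+\frac h{(w-z)^2}\Big)Z_n,\tag{4}$$
where $z$ runs over the other finite marked points. Moreover
$$Z_1(x;u,v)=|u-x|^{-2h}q^{2/\kappa}F(q)/F(1),\qquad q=\frac{v-u}{v-x},\tag{5}$$
and $F$ is continuous and positive on $[0,1]$.

For split $\xi$ there is a probability law $\mathbf P_\xi$ on curves joining the linked points. No curve separates the endpoints of another link. The curve $\eta$ from $x$ to $u_1$ has two properties.

- *Resampling.* Given the other curves, $\eta$ is chordal $\mathrm{SLE}_\kappa$ in the component of their complement having $x,u_1$ on its boundary. The segment $[x,u_1]$ is a boundary arc of this component.
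- *Cascade.* The density of the law of $\eta$ with respect to chordal $\mathrm{SLE}_\kappa$ in $\mathbb H$ from $x$ to $u_1$ is $|u_1-x|^{-2h}/Z_n(\xi)$ times the pure partition function of the remaining links in $\mathbb H\setminus\eta$. The latter is defined by conformal covariance, multiplied over components, and is zero if $\eta$ separates a link.

## 3. An estimate valid in every domain

The following lemma plays the role of the crossing estimates of [KS]. Its proof is the classical comparison of capacity with Hausdorff content.

**Lemma 3.** Let $\gamma$ be chordal $\mathrm{SLE}_\kappa$ in a simply connected domain $D$. Let $f:D\to[0,1]$ be locally Lipschitz and tend to $0$ on one of the two open boundary arcs between the endpoints of $\gamma$. Then
$$\mathbf P[\gamma\text{ meets }\{f=1\}]\le C\int_D|\nabla f|^2 .$$

*Proof.* By conformal invariance and symmetry, take $D=\mathbb R\times(0,\pi)$, with endpoints $\pm\infty$ and $f=0$ on $\mathbb R$. Assume that $e=\int_D|\nabla f|^2$ is finite. Extend $f$ by reflection in the top line, and then by zero. The extension lies in $W^{1,2}_{\rm loc}(\mathbb C)$, and $\nu=|\nabla f|^2dA$ has mass $2e$.

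Suppose $z\in D$ satisfies $\nu(B(z,r))\le\lambda r^\beta$ for all $r\le10$. Let $f_r$ be the mean of $f$ on $B(z,r)$. The Poincaré inequality gives $|f_r-f_{r/2}|\le C\sqrt\lambda\,r^{\beta/2}$. It also gives $f_{10}\le C\sqrt\lambda$, because $f$ vanishes on a fixed fraction of $B(z,10)$. Summing over dyadic radii gives $f(z)\le C\sqrt\lambda$. Fix $\lambda$ so that this bound is less than $1$.

Every point of $\{f=1\}\subset D$ is then the centre of a disc of radius $r\le10$ and $\nu$-mass greater than $\lambda r^\beta$. By the Vitali lemma, $\{f=1\}$ is covered by discs $B(z_i,5r_i)$ with $\sum r_i^\beta\le2e/\lambda$. By (F1) and the exponential map, $\gamma$ meets the $i$-th disc with probability at most $Cr_i^\beta$. Sum over $i$. ∎

Apply the lemma under $\mathbf P_\xi$, conditionally on the curves other than $\eta$. Take $f$ equal to $0$ on one side of a round annulus, equal to $1$ on the other, and harmonic in between, with $f=0$ on $[x,u_1]$. For radii $r<r'$, its energy is at most $2\pi/\log(r'/r)$ in any domain. Since $\eta$ is the closure of its part inside the domain, we obtain, for every split $\xi$, $j\ge2$, $\delta<1$ and $L>1$,
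$$\mathbf P_\xi[\operatorname{dist}(\eta,u_j)<\delta d_j]\le\frac C{\log(1/\delta)},\qquad \mathbf P_\xi\big[\eta\not\subset\overline B(x,Ld_1)\big]\le\frac C{\log L}.\tag{6}$$

## 4. Proof of Theorem 1(a)

For split $\xi$, let $\mathbf Q=\mathbf Q_{x,u_1,v_1}$ be the law of $\eta$ under $\mathbf P_{(x;u_1,v_1)}$. Its density with respect to SLE from $x$ to $u_1$ is
$$\mathbf 1\{v_1\text{ free}\}\,g'(v_1)^h\,|u_1-x|^{-2h}/Z_1(x;u_1,v_1).\tag{7}$$
Let $\mathcal A$ be the event that $v_1,u_2,\dots,v_n$ are all free. On $\mathcal A$, the tuple
$$\xi^g=\big(g(v_1);g(u_2),g(v_2);\dots;g(u_n),g(v_n)\big)$$
is a split configuration. We index its parameters $d_j^g,\varepsilon_j^g$ by $j=2,\dots,n$. In analogy with (3), set
$$N=\mathbf 1_{\mathcal A}\,R_{n-1}(\xi^g)\prod_{j\ge2}J_j,\qquad J_j=\big(g'(u_j)g'(v_j)\big)^h\Big(\frac{g(v_j)-g(u_j)}{v_j-u_j}\Big)^{2/\kappa}.$$
Comparing the cascade density with (7) gives, for every event $E$ depending on $\eta$,
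$$R_n(\xi)\,\mathbf P_\xi[\mathcal A\cap E]=R_1(x;u_1,v_1)\,\mathbf Q[N;E].\tag{8}$$
In both the split and the fused case, write $\widehat N=N\prod_{j\ge2}d_j^s$.

**Lemma 4.** There are $\theta_n\in(0,1]$ and $C$ such that, for split $\xi$ with $\|\xi\|\le\theta_n$,
$$R_n(\xi)\le C\prod_{j=1}^nd_j^{-s}.\tag{9}$$
If moreover $\|\xi\|\le\theta_n\delta$ with $0<\delta\le1/2$, then
$$\mathbf P_\xi[\mathcal A^c]+\mathbf Q\big[\widehat N;\ \widehat N>C\delta^{-s(n-1)}\big]\le \frac C{\log(1/\delta)}.\tag{10}$$

*Proof.* For $n=1$ take $\theta_1=1$. Then $N=1$, and (5) gives $R_1\asymp d_1^{-s}$.

Let $n\ge2$, assume the lemma for $n-1$, and suppose $\|\xi\|\le\theta_{n-1}\delta/16$. Let $E_\delta$ be the event that $\operatorname{dist}(\eta,u_j)\ge\delta d_j$ for all $j\ge2$. By (6), $\mathbf P_\xi[E_\delta^c]\le C/\log(1/\delta)$.

On $E_\delta$ the curve misses $[u_j,v_j]$ for $j\ge2$, so it does not separate $u_j$ from $v_j$. Under $\mathbf P_\xi$ it separates no link either. Following the chain $v_1,u_2,v_2,\dots,v_n,\infty$, we see that $E_\delta\subset\mathcal A$ up to a $\mathbf P_\xi$-null set. This proves the bound on $\mathbf P_\xi[\mathcal A^c]$.

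On $\mathcal A\cap E_\delta$, the map $g$ is univalent on $B(u_j,\delta d_j)$ for $j\geq 2$. Koebe's theorems give
$$d_j^g\ge\tfrac14\delta d_j\,g'(u_j),\qquad \varepsilon_j^g\le4\varepsilon_j\,g'(u_j),\qquad J_j\le Cg'(u_j)^s.$$
Thus $\|\xi^g\|\le\theta_{n-1}$. The induction hypothesis yields
$$\widehat N\le C\delta^{-s(n-1)}\quad\text{on }E_\delta.\tag{11}$$

Choose $\delta_0\le 1/2$, depending only on $\kappa$ and $n$, with $\mathbf P_\xi[E_{\delta_0}]\ge1/2$. Set $\theta_n=\theta_{n-1}\delta_0/16$. Then (8) with $E=E_{\delta_0}$, together with (11), proves (9).

Finally, (8) with $E=E_\delta^c$ and (9) give $\mathbf Q[\widehat N;E_\delta^c]\le C\,\mathbf P_\xi[E_\delta^c]$. With (11), this proves (10). ∎

We prove (a) by induction on $n$. The case $n=1$ follows from (5). Both $R_n$ and $G_n$ are translation invariant and homogeneous of degree $-ns$. By this and left-right symmetry, assume that every $\xi_m$ has $x=0$ and $u_1=1$. Write $v^{(m)}\to1$ for its point $v_1$. Put $\mathbf Q_v=\mathbf Q_{0,1,v}$ for $v\ge1$.

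**Step 1: the curves converge in total variation until shortly before their end.** Let $\mathbf S$ be the law of chordal SLE from $0$ to $1$. Let $X_t=g_t(1)-W_t$, and let $\sigma$ be the first time that $X_t=\delta$, for fixed $\delta<1$. By (5), (7) and the domain Markov property, for $v>1$,
$$\frac{d\mathbf Q_v}{d\mathbf S}\Big|_{\mathcal F_\sigma}=g_\sigma'(v)^h\Big(\frac{q_\sigma}{q_0}\Big)^{2/\kappa}\frac{F(q_\sigma)}{F(q_0)},\qquad q_t=\frac{g_t(v)-g_t(1)}{g_t(v)-W_t}.$$
As $v\downarrow1$, this tends pointwise to $g_\sigma'(1)^{h+2/\kappa}X_\sigma^{-2/\kappa}$.

Up to time $\sigma$, the laws $\mathbf S$ and $\mathbf Q_1$ are $\mathrm{SLE}_\kappa(\kappa-6)$ and $\mathrm{SLE}_\kappa(\kappa-8)$. They are obtained by weighting SLE from $0$ to $\infty$ by $g_t'(1)^hX_t^{-2h}$ and $g_t'(1)^sX_t^{-s}$ respectively [SW]. Under both laws $\sigma$ is finite almost surely. The pointwise limit above is therefore $d\mathbf Q_1/d\mathbf S$ on $\mathcal F_\sigma$. By Scheffé's lemma, $\mathbf Q_v\to\mathbf Q_1$ in total variation on $\mathcal F_\sigma$.

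**Step 2: the ends are negligible.** Choose $\delta_m\to0$, with $\delta_m\ge v^{(m)}-1$, so slowly that the total variation distance at the corresponding times $\sigma_m$ still tends to zero. Couple curves $\eta_m\sim\mathbf Q_{v^{(m)}}$ with one curve $\eta\sim\mathbf Q_1$ so that they agree up to $\sigma_m$ with probability tending to one.

Map the remainder of either curve by $(g_{\sigma_m}-W_{\sigma_m})/\delta_m$. By (7) and the Markov property, its conditional law is $\mathbf Q_{v'}$ for some $v'\ge1$. With probability tending to one it lies in $\overline B(0,\delta_m^{-1/2})$. For $v'>1$ this follows from (6), and for $v'=1$ from the boundedness of the curve.

Let $g^{(m)}$ and $g$ be the maps of $\eta_m$ and $\eta$. On events of probability tending to one, each is within $3\sqrt{\delta_m}$ of the common map $g_{\sigma_m}$ on its domain. We work on these events. Since $|g_{\sigma_m}(v^{(m)})-W_{\sigma_m}|\le2\delta_m$, we get $g^{(m)}(v^{(m)})\to W_T=g(1)$.

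**Step 3: the weights converge.** Before time $T$, the law of $\eta$ is locally absolutely continuous with respect to chordal SLE. So almost surely $\eta$ misses $y_2,\dots,y_n$. There are two cases.

If some $y_j$ with $j\ge2$ is not free, then $\eta$ swallows a neighbourhood of it strictly before time $T$. Then $N_m=0=N$ for large $m$.

Otherwise, $g$ maps small closed discs around $y_2,\dots,y_n$ to sets at positive distance from $W_T$. By Step 2, $g^{(m)}$ extends to these discs for large $m$ and is within $6\sqrt{\delta_m}$ of $g$ there. Hence $J_j\to g'(y_j)^s$. Also, the image configurations converge to the fused configuration $(g(1);g(y_2),\dots,g(y_n))$, so the induction hypothesis applies.

In both cases the weights converge, so $N_m\to N$ in probability.

**Step 4: conclusion.** By (10), the expectations of $N_m$ converge to that of $N$, and $\mathbf P_{\xi_m}[\mathcal A]\to1$. So (8) and (F2) give $R_n(\xi_m)\to G_1\mathbf Q_1[N]=G_n$. ∎

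Since the sequence was arbitrary, the convergence is locally uniform. Passing to the limit in (9), and using Fatou's lemma in (10), we obtain
$$G_n\le C\prod_j d_j^{-s},\qquad \widehat N\text{ is uniformly integrable over all fused configurations.}\tag{12}$$
Möbius covariance of $Z_n$ under $z\mapsto-1/z$ gives the reversal formula
$$G_n(0;y_1,\dots,y_n)=G_n(0;-1/y_n,\dots,-1/y_1)\prod_j|y_j|^{-2s}.\tag{13}$$

## 5. Proof of Theorem 1(b)

We use the fusion mechanism of conformal field theory, made rigorous in [D]. The version below needs only locally uniform convergence.

Write $\{u_k,v_k\}=\{y_k-t_k,y_k+t_k\}$, and regard $R=R_n$ as a function of $x$, the $y_k$, and small $t_k>0$. Fix $j\ge1$ and abbreviate $y=y_j$, $t=t_j$. Equation (4) at $w=y\pm t$ becomes
$$(\partial_y\pm\partial_t)^2R+\frac bt\,\partial_tR=2b\,\widetilde{\mathcal T}(y\pm t)R.\tag{14}$$
The terms in $t^{-2}$ cancel because $2h=6/\kappa-1$. Here, with $\phi(z)=1/(w-z)$ and $z_k^\pm=y_k\pm t_k$,
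$$\begin{aligned}\widetilde{\mathcal T}(w)=\phi(x)\partial_x+h\phi'(x)+\sum_{k\ne j}\Big[&\frac{\phi(z_k^+)+\phi(z_k^-)}2\,\partial_{y_k}+h\phi'(z_k^+)+h\phi'(z_k^-)\\&+\frac{\phi(z_k^+)-\phi(z_k^-)}{2t_k}\Big(t_k\partial_{t_k}+\frac2\kappa\Big)\Big].\end{aligned}$$
The sum and the difference of the two equations (14) give
$$t^{-b}\partial_t(t^b\partial_tR)=-\big[\partial_y^2-b\widetilde{\mathcal T}(y+t)-b\widetilde{\mathcal T}(y-t)\big]R,\tag{15}$$
$$\partial_y(t^{-1}\partial_tR)=b\,\frac{\widetilde{\mathcal T}(y+t)-\widetilde{\mathcal T}(y-t)}{2t}\,R.\tag{16}$$

Let $\psi$ be a test function on fused configurations, and let $\chi\in C_c^\infty(1,2)$ have integral one. Write $\langle\,\cdot\,\rangle$ for integration against $\psi\prod_{k\ne j}\delta^{-1}\chi(t_k/\delta)$ in all variables except $t$.

Let $P$ be a polynomial in $\partial_x$, the $\partial_{y_k}$, and the $t_k\partial_{t_k}$ with $k\ne j$, whose coefficients are smooth up to $t_1=\dots=t_n=0$. The transpose of $P$ applied to the weight above has bounded $L^1$ norm. Also $R-G_n\to0$ uniformly on its support. Hence
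$$\langle PR\rangle\to(P_0G_n)(\psi)\qquad\text{as }(\delta,t)\to0,$$
where $P_0$ is obtained by setting all $t_k$ and $t_k\partial_{t_k}$ to zero. This applies to the right sides of (15) and (16). Since $2h+2/\kappa=s$, their limits are the distributions
$$-S:=-(\partial_y^2-2b\mathcal T_j)G_n\qquad\text{and}\qquad b\,\mathcal T_j'G_n.$$

Put $\mu(t)=\langle R\rangle$. By (15), $(t^b\mu')'=t^b(-S(\psi)+o(1))$. So for fixed small $\delta$, $t^b\mu'$ has a limit as $t\downarrow0$. This limit is zero, because $\mu$ is bounded and $b>1$. Integrating, we get
$$\mu'(t)/t\to-S(\psi)/(1+b)\qquad\text{as }(\delta,t)\to0.$$
Apply this with $-\partial_y\psi$ in place of $\psi$ and compare with (16). We obtain
$$-\partial_yS=b(1+b)\,\mathcal T_j'G_n.$$
Since $\partial_yS=(\partial_y^3-2b\mathcal T_j\partial_y-2b\mathcal T_j')G_n$ and $b(1+b)-2b=bs$, this is the third-order equation in (1), in the sense of distributions.

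The second-order equation follows in the same way from (4) at $w=x$, now averaging over all the $t_k$.

Let $D_0,\dots,D_n$ be the operators in (1). The operator $D_0^3+\sum_{j\ge1}D_j^2$ annihilates $G_n$. It has analytic coefficients and elliptic principal part $\sum_{j=0}^n\partial_j^6$. By analytic elliptic regularity, $G_n$ is real-analytic. ∎

## 6. Proof of Theorem 1(c)

Along the sequence, $d_k=|y_k-y_j|$ eventually, and the other $d_i$ have positive limits. By (F2) and (12), it suffices to find the limit of $\widehat N$ in probability. We use induction on $n$ and realise all the curves as affine images of one curve $\eta$. Except in the first case, we normalise $x=0$ and $y_1=1$. Almost surely $\eta$ misses all the limit points other than its endpoints.

*Case $(j,k)=(0,1)$.* The curve shrinks to a point, so $g$ tends to the identity and $N\to G_{n-1}$.

*Case $j=0$, $k\ge2$.* Here $y_k\to0$ from the left. When $y_k$ is free, $g(1)-g(y_k)\ge1$, because the Loewner flow pushes points outwards. For almost every $\eta$, the other gaps $d_i^g$ also stay bounded below whenever $N\ne0$. By (12) and $g'\le1$, $N$ stays bounded. Thus $\widehat N\to0$.

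*Case $j\ge2$.* When the limit points are free, $|y_k-y_j|\,g'(y_k)/|g(y_k)-g(y_j)|\to1$. Apply the induction hypothesis inside (3). It shows that $|y_k-y_j|^sN$ converges to the claimed constant times the weight (3) of the reduced configuration. Now use (F2) for that configuration.

*Case $j=1$, $k<n$.* Formula (13) reduces this to the preceding case.

*Case $j=1$, $k=n\ge3$.* When $N\neq0$,
$$|y_n-y_1|^sN\le\Big(\frac{|y_n-y_1|\,g'(y_n)}{g(y_n)-g(y_1)}\Big)^s\cdot\big(g(y_n)-g(y_1)\big)^s\,G_{n-1}\big(g(y_1);g(y_2),\dots,g(y_n)\big).$$
The first factor is $\widehat N$ for the configuration $(x;y_1,y_n)$, so it is tight by (12). We have $0<g(y_n)-g(y_1)\le y_n-y_1\to0$. So the rest of the product tends to zero by the second case.

*Case $j=1$, $k=n=2$.* We rederive the formula of [SZ]. By scaling,
$$G_2(0;y_1,y_2)=y_1^{-s}(y_2-y_1)^{-s}\varphi(z),\qquad z=1-y_1/y_2.$$
The second-order equation in (1) reads
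$$z(1-z)\varphi''+\big(b-(2-\tfrac b2)z\big)\varphi'+\tfrac{bs}2\varphi=0.$$
Its exponents at $0$ are $0$ and $-s$, and $\varphi$ is bounded by (12). Hence $\varphi$ is a multiple of ${}_2F_1(b/2,-s;b;z)$. The first case gives $\varphi(1-)=1$. Gauss's summation formula now gives the stated constant as $\varphi(0)$. ∎

## 7. Proof of Theorem 2

Let $M$ be the Verma module with central charge $c$ and highest-weight vector $\mathbf v$ of weight $h$, with
$$[L_m,L_k]=(m-k)L_{m+k}+\tfrac c{12}(m^3-m)\delta_{m+k,0}.$$
The $\mathcal L_{-m}$ satisfy the same relations as the $L_{-m}$ for $m\geq1$. So there is a linear surjection $\pi:M\to V$ with $\pi(\mathbf v)=B$ and $\pi(L_{-m}U)=\mathcal L_{-m}\pi(U)$. We must show that $\ker\pi$ is also stable under the positive modes.

### Step 1: the third-order equation extends to descendants

Work with the component of $\pi$ in the variables $(y_1,\dots,y_n,y)$, and write $\partial=\partial_y$. Let $f(z)$ be rational with finite poles only at $0$ and $y$, and with expansion $\sum_kf_kz^{k+1}$ at $0$. For a linear map $\Pi$ from $M$ to smooth functions, define
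$$(\Lambda_f\Pi)(U)=\sum_kf_k\,\Pi(L_kU)+\sum_{i=1}^n\big(f(y_i)\partial_i+sf'(y_i)\big)\Pi(U).$$
The first sum is finite. The Virasoro relations give
$$[\Lambda_f,\Lambda_\phi]=\Lambda_{f\phi'-f'\phi}-\tfrac c{12}\operatorname{Res}_{z=0}(f'''\phi).\tag{17}$$
By the definition of $\pi$, for $f\in\mathbb C[z^{-1}]$,
$$\Lambda_f\pi=-e_s\pi,\qquad\text{where }e_a=f(y)\partial+af'(y).\tag{18}$$

Take $\phi(z)=1/(y-z)$. Put $\mathcal T=\Lambda_\phi$, $\mathcal T'=[\partial,\mathcal T]$, $\mathcal T''=[\partial,\mathcal T']$ and
$$\mathcal D=\partial^3-2b\,\mathcal T\partial+bs\,\mathcal T'.$$
By translation invariance, $\partial_x$ acts on $G_{n+1}$ as $\mathcal L_{-1}$. So (1) gives $(\mathcal D\pi)(\mathbf v)=0$. We claim that
$$(\Lambda_f+e_{s+3})\,\mathcal D\pi=0\qquad\text{for all }f\in\mathbb C[z^{-1}].\tag{19}$$

In the following formulas, $f$ and its derivatives are evaluated at $y$ unless an argument is shown. Separating the pole at $z=y$ gives
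$$f(z)\phi'(z)-f'(z)\phi(z)=-f\,\partial_y\phi(z)-2f'\phi(z)+r(z),$$
where $r\in\mathbb C[z^{-1}]$ has coefficients depending on $y$, and
$$r(z)=\tfrac32f''+\tfrac23f'''\,(z-y)+\tfrac5{24}f''''\,(z-y)^2+\cdots.$$
The residue in (17) equals $f'''$. Therefore
$$\begin{aligned}[\Lambda_f,\mathcal T]&=-f\mathcal T'-2f'\mathcal T-\tfrac c{12}f'''+\Lambda_r,\\ [\Lambda_f,\mathcal T']&=-f\mathcal T''-3f'\mathcal T'-2f''\mathcal T-\tfrac c{12}f''''+\Lambda_{\partial_yr}.\end{aligned}$$
Applying (18) to each monomial of $r$ gives
$$\begin{aligned}\Lambda_r\,\partial\pi&=-\big(\tfrac32f''\partial^2+\tfrac{2b}3f'''\partial+\tfrac{5s}{12}f''''\big)\pi,\\ \Lambda_{\partial_yr}\,\pi&=-\big(\tfrac56f'''\partial+\tfrac s4f''''\big)\pi.\end{aligned}$$
The Leibniz rule gives
$$\begin{aligned}\mathcal De_s-e_{s+3}\mathcal D={}&3bf''\partial^2+(1+3s)f'''\partial+sf''''\\&+2b(f\mathcal T'+2f'\mathcal T)\partial-bs(f\mathcal T''+3f'\mathcal T'+2f''\mathcal T).\end{aligned}$$

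By (18), the left side of (19) equals $[\Lambda_f,\mathcal D]\pi-(\mathcal De_s-e_{s+3}\mathcal D)\pi$. The terms containing $\mathcal T,\mathcal T',\mathcal T''$ or $f''\partial^2$ cancel. What remains is
$$\Big(\frac{bc}6+\frac{4b^2}3-\frac{5bs}6-1-3s\Big)f'''\partial\pi+s\Big(\frac{5b}6-\frac{bc}{12}-\frac{bs}4-1\Big)f''''\pi.$$
Both coefficients vanish, because $s=b-1$ and $bc=13b-3b^2-12$. This proves (19).

With $f=z^{1-m}$, identity (19) expresses $(\mathcal D\pi)(L_{-m}U)$ as a differential operator applied to $(\mathcal D\pi)(U)$. By induction on the level, $\mathcal D\pi=0$. Written out, this says that for all $U\in M$,
$$\big(\partial^3-2b\mathcal K\partial+bs\mathcal K'\big)\pi(U)_{n+1}=b\sum_{k\ge-1}y^{-k-3}\big(2y\partial+s(k+2)\big)\pi(L_kU)_{n+1}.\tag{20}$$

### Step 2: sending the extra point to infinity

We claim that for every $w\in V$, as $\lambda\to+\infty$,
$$\lambda^sw_{n+1}(y_1,\dots,y_n,\lambda y)\longrightarrow y^{-s}w_n(y_1,\dots,y_n)\tag{21}$$
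as distributions on $\{y>0,\ y_i\text{ distinct and nonzero}\}$.

For $w=B$, pointwise convergence follows from (13) and Theorem 1(c) with $j=0$. The left side is locally bounded by (12), so (21) holds.

After the rescaling, the part of $\mathcal L_{-m}$ acting on $y$ carries a factor $\lambda^{-m}$. Hence (21) for $w$ implies (21) for $\mathcal L_{-m}w$. This proves the claim.

### Step 3: the kernel is a submodule

If $U$ has level $\ell$, then $\pi(U)_n$ is homogeneous of degree $-ns-\ell$. So $\ker\pi$ is graded. Let $U\in\ker\pi$ be homogeneous. Then $\pi(L_0U)=\pi(L_{-1}U)=0$, and (20) reduces to the finite sum
$$\sum_{k\ge1}y^{-k-3}\big(2y\partial+s(k+2)\big)\pi(L_kU)_{n+1}=0\qquad(n\ge0).$$
Suppose some $\pi(L_kU)$ with $k\geq1$ is nonzero, and take the least such $k$. Replace $y$ by $\lambda y$, multiply by $\lambda^{s+k+3}$, and use (21). This gives
$$sk\,y^{-s-k-3}\,\pi(L_kU)_n=0\qquad\text{for every }n.$$
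Since $s>0$, this is a contradiction.

Thus $\ker\pi$ is a Virasoro submodule, and $V=M/\ker\pi$ carries the required representation. It is unique because the negative modes generate $V$ from $B$. Identity (20) becomes (2).

The first equation in (1) says that $\ker\pi$ contains the singular vector $(\frac\kappa2L_{-1}^2-2L_{-2})\mathbf v$. Finally, suppose that $\kappa$ is irrational or $8/\kappa$ is an integer. By the Feigin–Fuchs classification [IK, Chapters 5–6], the submodules of $M$ then form a chain, each generated by a singular vector. Since $h\ne0$, there is no singular vector at level one. So the level-two vector generates the maximal proper submodule. As $B\ne0$, this submodule equals $\ker\pi$. ∎
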